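\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\sfB}{\mathsf{B}}\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfG}{\mathsf{G}}\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfM}{\mathsf{M}}\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfR}{\mathsf{R}}\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfU}{\mathsf{U}}\newcommand{\sfW}{\mathsf{W}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Ad}{\mathrm{Ad}}\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}\newcommand{\scn}{\mathrm{sc}}
\newcommand{\Fr}{\mathrm{Fr}}\newcommand{\Hom}{\mathrm{Hom}}
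\newcommand{\ind}{\mathrm{ind}}\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\N}{\mathrm{N}}\newcommand{\tr}{\mathrm{tr}}
\newcommand{\unip}{\mathrm{unip}}\newcommand{\bs}{\backslash}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title[Distinction of regular supercuspidal representations]
{A short proof of the distinction criterion for regular supercuspidal
representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang determined which regular supercuspidal representations of a tame
$p$-adic group are distinguished by the fixed points of an involution. We
give a simpler proof of his theorem. After Hakim--Murnaghan's reduction to
depth zero, both implications follow from one fixed point count on a
Deligne--Lusztig variety. The earlier proofs rest on Lusztig's theory of
symmetric spaces over finite fields. We do not assume that theory, and we
prove the one identity needed from it by letting tori act.
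\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Overview}
Let $G$ be a tamely ramified connected reductive group over a
non-archimedean local field $F$, let $\theta$ be an involution of $G$, and
put $H=G^\theta$. A representation $\pi$ of $G(F)$ is
\emph{$H$-distinguished} if $\Hom_{H(F)}(\pi,\mathbf 1)\neq0$. One would like
to decide this from the data used to construct $\pi$. For the supercuspidal
representations of Yu \cite{yu}, Hakim and Murnaghan \cite{hm} reduced the
question to the depth-zero part of the datum. The regular supercuspidal
representations were parameterized by Kaletha \cite{kal} in terms of
characters of elliptic tori, and for these Zhang \cite{zha} carried the
reduction all the way down to the torus. Our purpose is to simplify the proof
of Zhang's theorem.

Zhang's argument descends by Mackey theory to an intermediate group
$S(F)G^0(F)_{x,0}$. The finite field criterion of Lusztig \cite{lus} and
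Hakim--Lansky \cite{hl} is invoked to show that this group is stable under
the involution. Kaletha's character formula is then averaged over the fixed
points, and the resulting sums of Green functions are evaluated by
\cite[Theorem 3.4]{lus}. The signs that appear are controlled by further
lemmas of Lusztig and by a Howe factorization specially adapted to $\theta$.

Hakim \cite{hakc} gave a second proof, together with a multiplicity formula,
based on his reworking \cite{haka,hakb} of the results of Hakim--Murnaghan
and Kaletha. It also passes through the intermediate group, averages an
extended Deligne--Lusztig character, and draws on \cite{lus}.

\subsection*{Main results}
Let $\pi_{(S,\mu)}$ be the regular supercuspidal representation attached to a
tame regular elliptic pair $(S,\mu)$. We prove the following statement, which
is \cite[Theorem 1.3]{zha}. The quadratic characters $\varepsilon_S$ and
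$\eta_S$ are recalled in Section \ref{subsec.main}.

\begin{thm}[Theorem \ref{thm.main}]\label{thm.intro}
The representation $\pi_{(\dot S,\dot\mu)}$ is $H$-distinguished if and only
if some $G(F)$-conjugate $(S,\mu)$ of $(\dot S,\dot\mu)$ satisfies
$$\theta(S)=S\quad\text{and}\quad
\mu|_{S^\theta(F)}=\varepsilon_S\cdot\eta_S.$$
\end{thm}

Like the earlier proofs, ours starts from Kaletha's construction and the
Hakim--Murnaghan reduction. Beyond these it needs only standard facts about
algebraic groups and Deligne--Lusztig varieties. No result of \cite{lus} or
\cite{zha} is assumed. There are three simplifications.

First, we do not restrict the depth-zero representation to the fixed points
of $\theta$. We induce from the fixed points instead, and compute what the
induced representation becomes on the torus. The answer is a signed sum of
monomial representations (Proposition \ref{prop.multiplicity}). The stability
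of the intermediate group never comes up, and the same formula gives both
directions of the theorem.

Second, the only geometric input to that computation is an Euler
characteristic, and we evaluate it directly (Proposition \ref{prop.euler}).
Its sign comes from a three-line observation: a torus acts without fixed
points on the intersection of the symmetric subgroup with two adjacent Bruhat
cells (Lemma \ref{lem.bruhat}).

Third, all signs in the monomial formula are $+1$ because the prime-to-$p$
part of $\mu$ itself is in general position and the torus is elliptic (Lemma
\ref{lem.sign}). Any Howe factorization will therefore do.

\begin{remark}
The statement of Proposition \ref{prop.euler} is Lusztig's
\cite[Theorem 3.4]{lus}, and a reader willing to quote it can skip Section
\ref{subsubsec.finite}. The stratification and the first torus action in its
proof follow Deligne and Lusztig \cite[Theorem 6.8]{dl}. Varieties of the
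same kind underlie Lusztig's argument and its recent extension to finite
rings by Liu and Nie \cite{ln}. Lemma \ref{lem.bruhat} is a geometric form of
a rank one relation familiar from the Hecke algebra modules of Lusztig and
Vogan \cite{lv}. Varying the involution while keeping the datum fixed is the
point of view of \cite{hm,hl,hakc}. Other precedents are noted where they
occur.
\end{remark}

\subsection*{Organization of this article}
Section \ref{sec.prelim} states the results that we quote. In Section
\ref{subsec.main} we define $\varepsilon_S$ and $\eta_S$, establish their
properties, and state the main theorem. Section \ref{subsec.proof} contains
its proof.

\subsection*{Assumptions}
As in \cite{zha}, the residual characteristic $p$ of $F$ is odd, is not a bad
prime for $G$, and does not divide $\abs{\pi_1(G_\der)}$. The second
condition enters only through the results quoted in Section \ref{sec.prelim}.

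\subsection*{Notation and convention}
We write $k$ for the residue field of $F$ and $\Fr$ for Frobenius. Groups
over $k$ are set in sans serif and identified with their $\bar k$-points.
Involutions are defined over the ground field, and over $k$ they are allowed
to be trivial. We put $g\cdot\theta=\Ad(g)\circ\theta\circ\Ad(g)^{-1}$. A
superscript $\theta$ denotes fixed points and a superscript $\circ$ the
identity component. We use the standard notation for Moy--Prasad filtrations.
An element $u\in G(F)$ is \emph{topologically unipotent} if $u^{p^n}\to1$.

For a connected reductive $k$-group $\sfM$, we let $\sigma(\sfM)$ be $-1$
raised to its $k$-rank, and $\sfM(k)_\unip$ the set of unipotent elements of
$\sfM(k)$. For a semisimple element $t$ of $\sfG_\ad$, the identity component
of its centralizer in $\sfG$ is $\sfG_t$.

\section{Preliminaries}\label{sec.prelim}

\subsection{Deligne--Lusztig's work}\label{subsec.dl}
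Let $\sfG$ be a connected reductive $k$-group, $\sfT$ a maximal $k$-torus,
and $\sfB=\sfT\sfU$ a Borel subgroup over $\bar k$. The associated
Deligne--Lusztig variety is
$$X=\{y\in\sfG\mid y^{-1}\Fr(y)\in\Fr(\sfU)\}.$$

\subsubsection{Euler characteristics}
For an automorphism $f$ of finite order of a quasi-projective $\bar
k$-variety $Y$, let $L(f,Y)$ be its alternating trace on $\ell$-adic
cohomology with compact support, and put $e(Y)=L(1,Y)$. We use the following
rules (\cite[\S3]{dl}, \cite[Chapter 10]{dm}).
\begin{enumerate}
\item[(E1)] $L(f,\cdot)$ is additive over finite partitions into $f$-stable
locally closed subsets. A surjective morphism whose fibres are affine spaces
of a fixed dimension (possibly $0$) preserves $e$.
\item[(E2)] If a finite group $\Delta$ acts on $Y$, then
$\abs\Delta\,e(\Delta\bs Y)=\sum_{\delta\in\Delta}L(\delta,Y)$.
\item[(E3)] If $s$ has order prime to $p$, $u$ has $p$-power order, and
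$su=us$, then $L(su,Y)=L(u,Y^s)$. In particular
$e(Y)=\abs\Delta\,e(\Delta\bs Y)$ when $\Delta$ acts freely and has order
prime to $p$.
\item[(E4)] If a torus $\sfD$ acts on $Y$, then $e(Y)=e(Y^\sfD)$.
\end{enumerate}

\subsubsection{Fixed points}
For the next two facts see \cite[\S\S7--9]{st}, \cite[\S4]{spr} and
\cite[\S2]{hw}.
\begin{enumerate}
\item[(F1)] Let $\tau$ be an automorphism of $\sfG$ of finite order prime to
$p$. Then $\sfG^{\tau,\circ}$ is reductive, has Lie algebra
$\Lie(\sfG)^\tau$, and contains every unipotent element of $\sfG^\tau$. The
fixed points of $\tau$ in a $\tau$-stable connected unipotent subgroup form a
connected group.
\item[(F2)] Let $\theta$ be an involution of $\sfG$ over $\bar k$. Then
$\sfB$ has finitely many orbits on $\sfG/\sfG^{\theta,\circ}$. It contains a
$\theta$-stable maximal torus, and any two such tori are conjugate under the
connected group $\sfU^\theta=(\sfU\cap\theta(\sfU))^\theta$.
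\end{enumerate}

\subsubsection{Signs and general position}
Let $w$ be the relative position of $\sfB$ and $\Fr(\sfB)$. Call a Frobenius
orbit $\omega$ of roots \emph{symmetric} if $\omega=-\omega$. Then
\begin{equation}\label{equ.sign}
\sigma(\sfG)\sigma(\sfT)=(-1)^{\ell(w)}
=(-1)^{\#\{\text{symmetric orbits}\}}.
\end{equation}
The first equality is \cite[Proposition 7.5.2]{car}. For the second,
$\ell(w)$ counts the positive roots that Frobenius makes negative. If
$\omega\neq-\omega$, the number of these in $\omega\cup-\omega$ is the number
of sign changes once around $\omega$, which is even. If $\omega=-\omega$, it
is the number of sign changes on the way from a root to its negative, which
is odd.

A character $\lambda$ of $\sfT(k)$ is \emph{in general position} if no
non-trivial rational element of the Weyl group fixes it. Such a character is
non-singular \cite[Corollary 5.18]{dl}: for every root $\alpha$ it is
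non-trivial on $\N_{k'/k}(\alpha^\vee(k'^\times))$, where $k'$ is the
splitting field of $\sfT$.

\subsection{Kaletha's work}
From now on we fix a tame regular elliptic pair $(S,\mu)$ for $G$
\cite[Definition 3.7.5]{kal}. The following is taken from
\cite[\S\S3.4, 3.6, 3.7]{kal}.

\subsubsection{The groups}
Let $E$ be the splitting field of $S$. For $r>0$, let $R_r$ be the set of
roots $\alpha$ of $(G,S)$ with $\mu(\N_{E/F}(\alpha^\vee(E_r^\times)))=1$.
The breaks $r_0<\dots<r_{d-1}$ of this filtration give twisted Levi subgroups
$S\subseteq G^0\subsetneq\dots\subsetneq G^d=G$, where $G^i$ has root system
$R_{r_i}$ for $i<d$. The torus $S$ is maximally unramified and elliptic in
$G^0$. It determines a vertex $x$ of the reduced building of $G^0$, and an
elliptic maximal torus $\sfT$ of the connected reductive quotient $\sfG$ of
$G^0$ at $x$. Put
$$K=G^0(F)_x,\quad K_+=G^0(F)_{x,0+},\quad\Gamma=K/K_+,\quad
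A=S(F)/S(F)_{0+}.$$
The group $\Gamma$ contains $\sfG(k)$ as a normal subgroup and acts on $\sfG$
by $k$-automorphisms. It contains $A$, and
$A\cap\sfG(k)=S(F)_0/S(F)_{0+}=\sfT(k)$. The action of $A$ on $\sfG$ is given
by a homomorphism $\iota:A\to\sfT_\ad(k)$, and we write $\sfG_a$ for
$\sfG_{\iota(a)}$. By \cite[Lemma 3.4.5]{kal}:
\begin{enumerate}
\item[(K)] Every maximally unramified elliptic maximal torus of $G^0$ that
determines the same $x$ and $\sfT$ is $K_+$-conjugate to $S$.
\end{enumerate}

\subsubsection{The representation}
Fix any Howe factorization of $(S,\mu)$. It consists of a character
$\mu_\circ$ of $A$ and characters $\phi_i$ of $G^i(F)$, trivial on the image
of $G^i_\scn(F)$, such that
$$\mu=\mu_\circ\cdot\phi|_{S(F)},\qquad\text{where }
\phi=\prod_{i=0}^d\phi_i|_{G^0(F)}.$$
The restriction of $\mu_\circ$ to $\sfT(k)$ is in general position.

Consider the part of the cohomology of $X$ on which right translation by
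$\sfT(k)$ acts through $\mu_\circ$. Kaletha \cite[\S3.4.4]{kal} lets
$\sfG(k)$ act on it by left translation, and $a\in A$ by $\mu_\circ(a)$ times
conjugation by $a$. With the sign $\sigma(\sfG)\sigma(\sfT)$ this is a
representation $\tilde\kappa$ of $A\sfG(k)$. The pairs $(\gamma,a)\in
\Gamma\times A$ with $\gamma a^{-1}\in\sfG(k)$ form a group, which acts on
$X$ by
$$y\mapsto\gamma ya^{-1}:=(\gamma a^{-1})\cdot\Ad(a)(y).$$
Write $L(\gamma,a)$ for the alternating trace of this map. The definition of
$\tilde\kappa$ then reads
\begin{equation}\label{equ.kappa}
\tr\,\tilde\kappa(\gamma)=\frac{\sigma(\sfG)\sigma(\sfT)}{\abs{\sfT(k)}}
\sum_{a\in A\cap\gamma\sfG(k)}\mu_\circ(a)L(\gamma,a).
\end{equation}
Put $\rho=\ind_{A\sfG(k)}^\Gamma\tilde\kappa$, viewed also as a
representation of $K$. Then $\pi_{(S,\mu)}$ is the representation that Yu's
construction attaches to $(\vec G,x,\rho,\vec\phi)$.

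\subsection{Hakim--Murnaghan's work}
Suppose that an involution $\theta$ of $G$ stabilizes every $G^i$ and fixes
$x$. Then it acts on $K$, $\Gamma$, $\sfG$, and on the spaces
$$W_i=\fg^{i+1}(F)_{x,s_i:s_i+}\big/\fg^i(F)_{x,s_i:s_i+},\qquad
s_i=r_i/2,\quad0\leq i<d.$$
The Moy--Prasad isomorphism identifies $W_i$ with Yu's space
$J^{i+1}/J^{i+1}_+$. The formula
$$\eta_\theta(h)=\prod_{i=0}^{d-1}
{\det}_{\mathbb F_p}\bigl(\Ad(h)\mid W_i^\theta\bigr)^{(p-1)/2}$$
defines a quadratic character of $K^\theta$.

\begin{defn}
An involution $\theta$ of $G$ is \emph{admissible} if it stabilizes every
$G^i$, fixes $x$, and $\phi$ is trivial on $K_+^\theta$.
\end{defn}

This property is preserved by $K$-conjugation. We use
\cite[Theorem 5.26]{hm} in the form given in \cite[Proposition 3.9 and
Theorem 3.10]{hl}. Its hypothesis $C(\vec G)$ holds under our assumptions on
$p$ \cite[\S3.5]{kal}.

\begin{thm}\label{thm.hm}
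The representation $\pi_{(S,\mu)}$ is $G^\theta$-distinguished if and only if
there is an admissible $\theta'\in G(F)\cdot\theta$ with
$\Hom_{K^{\theta'}}(\rho\otimes\phi,\eta_{\theta'})\neq0$.
\end{thm}

We also need a form of \cite[Proposition 2.12]{hm}; for part (2) compare
\cite[Lemma 3.2]{zha}.

\begin{lem}\label{lem.lift}
Let $P$ be a pro-$p$ group with an automorphism $\theta$ such that
$\theta^2=1$. If $P\rtimes\{1,\theta\}$ acts on a set with closed
stabilizers, and $P$ acts transitively, then $\theta$ has a fixed point.
Consequently, for an involution $\theta$ stabilizing $G^0$ and $x$:
\begin{enumerate}
\item $K^\theta\to\Gamma^\theta$ is surjective, and so is
$S^\theta(F)\to A^\theta$ if $\theta(S)=S$;
\item if $\theta(\sfT)=\sfT$, some $K_+$-conjugate of $\theta$ stabilizes $S$.
\end{enumerate}
\end{lem}

\begin{proof}
The stabilizer of a point surjects onto $\{1,\theta\}$. It therefore contains
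a Sylow $2$-subgroup of $P\rtimes\{1,\theta\}$, and this subgroup is
conjugate to $\{1,\theta\}$. For (1), apply this to cosets of $K_+$ and of
$S(F)_{0+}$. For (2), apply it to the $K_+$-conjugacy class of $S$, which is
$\theta$-stable by (K).
\end{proof}

\section{Distinction}

\subsection{Main results}\label{subsec.main}

\subsubsection{The character $\varepsilon_S$}
Let $(\sfG,\sfT)$ be as in Section \ref{subsec.dl}, and let $\theta$ be an
involution of $\sfG$ stabilizing $\sfT$. Let $\sfM_\theta$ be the centralizer
in $\sfG$ of $\sfT^{\theta,\circ}=\{t\theta(t)\mid t\in\sfT\}$. Its roots are
the $\alpha$ with $\theta\alpha=-\alpha$. For $t\in\sfT_\ad^\theta(k)$ put
$$\varepsilon_\theta(t)=\sigma(\sfM_\theta)\,\sigma(\sfM_\theta\cap\sfG_t).$$
The next lemma goes back to \cite[\S2 and \S10]{lus}; see also
\cite[\S4]{haka} for product formulas of this type.

\begin{lem}\label{lem.epsilon}
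\begin{enumerate}
\item The map $\varepsilon_\theta$ is a character, trivial on the image of
$\sfT^{\theta,\circ}(k)$.
\item If $\theta$ fixes no root, then $\sigma(\sfM_\theta)=\sigma(\sfG)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A root $\alpha$ of $\sfM_\theta$ satisfies $\alpha(t)=\alpha(t)^{-1}$. So
$\alpha(t)=\pm1$, and this value is constant on Frobenius orbits. The roots
of $\sfM_\theta\cap\sfG_t$ are those with $\alpha(t)=1$. By \eqref{equ.sign},
$\varepsilon_\theta(t)=\prod\alpha(t)$, with one factor for each symmetric
orbit of roots of $\sfM_\theta$. Both claims follow.

(2) Since $\theta$ commutes with Frobenius, it permutes the symmetric orbits.
On an orbit that it preserves, it acts as a power of Frobenius whose square
is trivial, hence as $1$ or $-1$. So $\theta$ pairs off the symmetric orbits
outside $\sfM_\theta$. Now apply \eqref{equ.sign}.
\end{proof}

We return to the pair $(S,\mu)$, and write $\varepsilon_\theta(a)$ for
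$\varepsilon_\theta(\iota(a))$. If an involution $\theta$ of $G$ stabilizes
$G^0$ and $S$, then $\varepsilon_S$ is the pullback of $\varepsilon_\theta$
to $S^\theta(F)$.

\subsubsection{The character $\eta_S$}

\begin{lem}\label{lem.phi}
Let $\theta$ be an involution of $G$.
\begin{enumerate}
\item If $\theta(S)=S$ and $\mu$ is trivial on $S(F)_{0+}^\theta$, then
$\theta$ is admissible.
\item If $\theta$ is admissible, then $\phi$ is trivial on every
topologically unipotent element of $K^\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1) we have $\mu\circ\theta=\mu^{-1}$ on $S(F)_{0+}$. Hence $\theta$
preserves each $R_r$, so it stabilizes each $G^i$ and fixes $x$. Thus in both
cases $\psi=\phi\cdot(\phi\circ\theta)$ is a character of $G^0(F)$, trivial
on the image of $G^0_\scn(F)$.

The character $\psi$ is also trivial on $S(F)_{0+}$. In case (1) this holds
because $\phi=\mu$ there. In case (2), let $h\in K_+$. The coset of
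$h\theta(h)$ modulo the closed commutator subgroup of $K_+$ is
$\theta$-stable. By Lemma \ref{lem.lift} it meets $K_+^\theta$, so
$\psi(h)=1$.

Now let $u\in K^\theta$ be topologically unipotent. Its image in the tame
torus $G^0/G^0_\der$ lies in $(G^0/G^0_\der)(F)_{0+}$, and $S(F)_{0+}$
surjects onto this group \cite[\S3.1]{kal}. So $u\in S(F)_{0+}G^0_\der(F)$.
The cokernel of $G^0_\scn(F)\to G^0_\der(F)$ is killed by
$n=\abs{\pi_1(G^0_\der)}$, which divides $\abs{\pi_1(G_\der)}$. Therefore
$\phi(u)^{2n}=\psi(u)^n=1$. Since $\phi(u)$ has $p$-power order and
$p\nmid2n$, we get $\phi(u)=1$. This proves (2), and taking $u\in K_+^\theta$
completes (1).
\end{proof}

Under the hypothesis of Lemma \ref{lem.phi}(1), the character $\varepsilon_S$
is therefore defined, and so is $\eta_S=\eta_\theta|_{S^\theta(F)}$. These
are the characters of \cite[Definitions 3.4 and 3.8]{zha}.

\subsubsection{$(\theta,\varepsilon\eta)$-symmetric pairs}

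\begin{defn}
The pair $(S,\mu)$ is \emph{$(\theta,\varepsilon\eta)$-symmetric} if
$\theta(S)=S$ and $\mu|_{S^\theta(F)}=\varepsilon_S\cdot\eta_S$. The last
condition is understood to include $\mu|_{S(F)^\theta_{0+}}=1$, so that its
right-hand side is defined.
\end{defn}

Treating $\eta_\theta$ by means of an algebraic determinant, as we do next,
is an idea from \cite[Lemma 7.10]{hak13} and \cite[Lemma 3.9]{zha}. We need
it only on an anisotropic torus, where the determinant is automatically
trivial.

\begin{lem}\label{lem.sign}
If $(S,\mu)$ is $(\theta,\varepsilon\eta)$-symmetric, then
$\sigma(\sfM_\theta)=\sigma(\sfG)$.
\end{lem}

\begin{proof}
The map $S(F)_0\to\sfT(k)$ has pro-$p$ kernel, and $\sfT(k)$ has order prime
to $p$. So the map has a unique homomorphic section, which commutes with
$\theta$. Let $\lambda$ be the pullback of $\mu$ along this section. Then
$\lambda=(\mu_\circ\phi')|_{\sfT(k)}$, where $\phi'$ is the prime-to-$p$ part
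of the finite order character $\phi|_{G^0(F)_{x,0}}$. Since $\phi'$ is a
character of $\sfG(k)$, its restriction to $\sfT(k)$ is fixed by the rational
Weyl group. Hence $\lambda$ is in general position.

Suppose that $\theta$ fixes a root $\alpha$ of $(\sfG,\sfT)$. The Frobenius
conjugates of $\alpha^\vee$ generate a $k$-torus
$\sfD\subseteq\sfT^{\theta,\circ}\cap\sfG_\der$. It is anisotropic because
$\sfT$ is elliptic. Forming the quotient $W_i$ over the maximal unramified
extension of $F$ gives an algebraic representation $\sfW_i$ of $\sfG$ over
$k$ with $\sfW_i(k)=W_i$. The determinant of $\sfD$ on $\sfW_i^\theta$ is a
$k$-rational character of $\sfD$, so it is trivial. Its norm to $\mathbb F_p$
is the determinant that occurs in $\eta_\theta$. Thus $\eta_S$ is trivial on
the lift of $\sfD(k)$, and so is $\varepsilon_S$ by Lemma
\ref{lem.epsilon}(1).

It follows that $\lambda|_{\sfD(k)}=1$, which contradicts the non-singularity
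of $\lambda$. So $\theta$ fixes no root, and Lemma \ref{lem.epsilon}(2)
applies.
\end{proof}

\subsubsection{Statement of the main theorem}
All our constructions commute with conjugation by $G(F)$, so we may conjugate
the involution instead of the pair. Theorem \ref{thm.intro} is thus
equivalent to the following.

\begin{thm}\label{thm.main}
The representation $\pi_{(S,\mu)}$ is $G^\theta$-distinguished if and only if
$(S,\mu)$ is $(\theta',\varepsilon\eta)$-symmetric for some
$\theta'\in G(F)\cdot\theta$.
\end{thm}

\subsection{Proof of the main theorem}\label{subsec.proof}

\subsubsection{Distinction over finite fields}\label{subsubsec.finite}
Here $\sfG$, $\sfT$, $\sfB$ and $X$ are arbitrary, as in Section
\ref{subsec.dl}.

\begin{lem}\label{lem.bruhat}
Let $\sfR$ be a closed subgroup of $\sfG$. Suppose that for each simple
reflection $s$, the intersection of $\sfR$ with $\sfP_s=\sfB\cup\sfB s\sfB$
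contains a non-trivial torus. Then, for every $w$ in the Weyl group,
$$e(\sfR\cap\sfB w\sfB)=(-1)^{\ell(w)}e(\sfR\cap\sfB).$$
\end{lem}

\begin{proof}
That torus acts by left translation, without fixed points, on
$$\sfR\cap\sfP_sw\sfB=(\sfR\cap\sfB w\sfB)\sqcup(\sfR\cap\sfB sw\sfB).$$
By (E4) and (E1), the two pieces have opposite Euler characteristics. Induct
on $\ell(w)$.
\end{proof}

\begin{prop}\label{prop.euler}
For every involution $\theta$ of $\sfG$,
$$\sum_{u\in\sfG(k)_\unip,\ \theta(u)=u}L(u,X)
=\sum_{g\in\sfG(k),\ (g\cdot\theta)(\sfT)=\sfT}
\sigma(\sfT)\sigma(\sfM_{g\cdot\theta}).$$
\end{prop}

\begin{proof}
Put $\sfH=\sfG^{\theta,\circ}$ and $\CY=\sfG/\sfH$. For $z=g\sfH$ put
$\theta_z=g\cdot\theta$, so that the stabilizer of $z$ is
$\sfG^{\theta_z,\circ}$. Let $\CY_\sfT$ be the set of $z$ with
$\theta_z(\sfT)=\sfT$.

By (E3), $L(h,X)=0$ for every $h\in\sfH(k)$ that is not unipotent. So, by
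(F1) and (E2), the left-hand side is $\abs{\sfH(k)}\,e(\sfH(k)\bs X)$. Since
$\CY(k)=\sfG(k)/\sfH(k)$, we have to prove
\begin{equation}\label{equ.euler}
e(\sfH(k)\bs X)=\sum_{z\in\CY_\sfT(k)}\sigma(\sfT)\sigma(\sfM_{\theta_z}).
\end{equation}

\emph{Step 1: stratification.}
By Lang's theorem for $\sfH$, the map $g\mapsto(g^{-1}\sfH,\Fr(g)^{-1}g)$
induces a bijective morphism from $\sfH(k)\bs X$ onto
$$\Sigma=\{(z,v)\in\CY\times\Fr(\sfU)\mid\Fr(z)=vz\}.$$
Apply (F2) to each $\theta_z$. It shows that every $\sfU$-orbit in $\CY$
meets $\CY_\sfT$ in exactly one point, that the stabilizers in $\sfU$ are
affine spaces, and that $\CY_\sfT$ is a finite union of $\sfT$-orbits. For
such an orbit $\CO$, put
$$\Sigma_\CO=\{(y,u,v)\in\CO\times\sfU\times\Fr(\sfU)\mid v\,\Fr(y)=uy\}.$$
The map $(y,u,v)\mapsto(uy,\Fr(u)v^{-1})$ sends $\Sigma_\CO$ onto the part of
$\Sigma$ above the $\sfB$-orbit $\sfU\CO$. Its fibres are affine spaces of
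constant dimension. Hence $e(\sfH(k)\bs X)=\sum_\CO e(\Sigma_\CO)$.

\emph{Step 2: a torus action.}
Fix $\CO$ and $z\in\CO$. Put $\sfD=\sfT^{\theta_z,\circ}$ and let $\sfM$ be
its centralizer; neither depends on $z$. Let $\sfD'$ be the identity
component of $\{t\in\sfT\mid t^{-1}\Fr(t)\in\sfD\}$. It is a torus of the
same dimension as $\sfD$. Since $\sfD$ fixes $\CO$ pointwise, $\sfD'$ acts on
$\Sigma_\CO$ by
$$t\cdot(y,u,v)=\bigl(ty,\ \Ad(\Fr(t))u,\ \Ad(\Fr(t))v\bigr).$$
If there is a fixed point, then $\sfD'\subseteq\sfD$. So $\sfD'=\sfD$, and
$\sfD$ is $\Fr$-stable. Conversely, if $\sfD$ is $\Fr$-stable, then
$\sfD'=\sfD$ and the fixed points are the triples with $u,v\in\sfM$.

We claim:
\begin{equation}\label{equ.open}
\text{if $y\in\sfM z\cap\CY_\sfT$ and $\sfT^{\theta_y,\circ}=\sfD$, then
$y\in\CO$.}
\end{equation}
Indeed, $\theta_y$ sends every root of $\sfM$ to its negative, so
$\Lie(\sfM)=\Lie(\sfB\cap\sfM)+\Lie(\sfM)^{\theta_y}$. Therefore the
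$(\sfB\cap\sfM)$-orbit of $y$ is open in the irreducible variety $\sfM z$.
The same holds for $z$, so $y\in\sfB z$. By the uniqueness in Step 1,
$y\in\sfT z$.

If $(y,u,v)$ is a fixed point, then \eqref{equ.open} applies to
$\Fr(y)=v^{-1}uy$, so $\CO$ is $\Fr$-stable. By (E4), $e(\Sigma_\CO)=0$ for
all other orbits, and these have no rational points.

\emph{Step 3: the stable orbits.}
Let $\CO$ be $\Fr$-stable and choose $z\in\CO(k)$. The torus $\sfD$ is then
defined over $k$ and acts trivially on $\sfM z$. Let $\bar\sfT$, $\bar\sfU$,
$\bar\sfB$ be the images of $\sfT$, $\sfU\cap\sfM$, $\sfB\cap\sfM$ in
$\sfM/\sfD$, and let $\sfR$ be the stabilizer of $z$ in $\sfM/\sfD$. Since
$\theta_z$ carries $\sfB\cap\sfM$ to the opposite Borel subgroup, the group
$\Delta=\sfR\cap\bar\sfB$ lies in $\bar\sfT$. It is finite, of order prime to
$p$. Consider
$$V=\{(t,u,v)\in\bar\sfT\times\bar\sfU\times\Fr(\bar\sfU)\mid
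t^{-1}u^{-1}v\,\Fr(t)\in\sfR\}.$$
We compute $e(V)$ in two ways.

The map $(t,u,v)\mapsto(tz,u,v)$ sends $V$ onto the fixed locus of Step 2,
and its fibres are free $\Delta$-orbits.

The map $(t,u,v)\mapsto(t^{-1}\Fr(t),t^{-1}ut,t^{-1}vt)$ sends $V$ onto the
variety of triples $(t',u',v')$ with $u'^{-1}v't'\in\sfR$, and its fibres are
free $\bar\sfT(k)$-orbits. Sending such a triple to $u'^{-1}v't'$ is a
surjection onto $\sfR\cap\bar\sfB\,\Fr(\bar\sfB)$, with fibres isomorphic to
the affine space $\bar\sfU\cap\Fr(\bar\sfU)$.

By (E1), (E3) and (E4), therefore,
\begin{equation}\label{equ.two}
\abs\Delta\,e(\Sigma_\CO)=e(V)
=\abs{\bar\sfT(k)}\;e\bigl(\sfR\cap\bar\sfB\,\Fr(\bar\sfB)\bigr).
\end{equation}
Write $\Fr(\bar\sfB)=n\bar\sfB n^{-1}$, where $n$ represents an element $w$
of the Weyl group of $\sfM$. By \eqref{equ.open} we have $nz\in\sfT z$, so we
may take $n\in\sfR$. Right translation by $n$ then identifies
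$\sfR\cap\bar\sfB\,\Fr(\bar\sfB)$ with $\sfR\cap\bar\sfB w\bar\sfB$.

Lemma \ref{lem.bruhat} applies to $\sfR\subseteq\sfM/\sfD$. Indeed, for a
simple root $\alpha$ of $\sfM$, the involution $\theta_z$ preserves the copy
of $\mathrm{SL}_2$ or $\mathrm{PGL}_2$ generated by the root groups of
$\pm\alpha$. It acts there as conjugation by a semisimple element, so it
centralizes a one-dimensional torus of that group. This torus fixes $z$ and
is not contained in the central subgroup $\sfD$.

We conclude that $e(\sfR\cap\bar\sfB w\bar\sfB)=(-1)^{\ell(w)}\abs\Delta$.
Isogenous tori have the same number of rational points, so
$\abs{\bar\sfT(k)}=\abs{\CO(k)}$. Now \eqref{equ.two} and \eqref{equ.sign}
give $e(\Sigma_\CO)=\sigma(\sfT)\sigma(\sfM)\abs{\CO(k)}$. Summing over $\CO$
proves \eqref{equ.euler}.
\end{proof}

\subsubsection{Distinction of $\rho$}
We return to the groups attached to $(S,\mu)$.

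\begin{prop}\label{prop.multiplicity}
Let $\theta$ be an involution stabilizing $G^0$ and $x$. Let $\chi$ be a
character of $\Gamma^\theta$ that is trivial on the unipotent elements of
$\sfG^\theta(k)$. For $\gamma\in\Gamma$, put
$\theta_\gamma=\gamma\cdot\theta$ and $\chi_\gamma=\chi\circ\Ad(\gamma)^{-1}$.
Then
$$\dim\Hom_{\Gamma^\theta}(\rho,\chi)
=\sum_\gamma\sigma(\sfG)\sigma(\sfM_{\theta_\gamma}),$$
where the sum runs over the double cosets $A\gamma\Gamma^\theta$ such that
\begin{equation}\label{equ.condition}
\theta_\gamma(\sfT)=\sfT\quad\text{and}\quad
\mu_\circ=\varepsilon_{\theta_\gamma}\chi_\gamma\ \text{ on }
A\cap\Gamma^{\theta_\gamma}.
\end{equation}
\end{prop}

\begin{proof}
Let $C\subseteq A$ be the image of the centre of $G^0(F)$. It has finite
index in $\Gamma$ and acts on $\rho$ by $\mu_\circ$. If $\mu_\circ\neq\chi$
on $C^\theta$, both sides vanish. Otherwise, extend $\chi$ to
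$\Lambda=C\Gamma^\theta$ by $\mu_\circ|_C$, and let $\CZ$ be the finite set
$\Gamma/\Lambda$. A point $z\in\CZ$ determines an involution $\theta_z$, and
a character $\chi_z$ of its stabilizer $C\Gamma^{\theta_z}$. The character of
$\ind_\Lambda^\Gamma\chi^{-1}$ is
$$f(\gamma)=\sum_{z\in\CZ,\ \gamma z=z}\chi_z(\gamma)^{-1}.$$
By Frobenius reciprocity, the dimension we want is the average of
$f\cdot\tr\,\tilde\kappa$ over $A\sfG(k)/C$. By \eqref{equ.kappa} it equals
\begin{equation}\label{equ.average}
\frac{\sigma(\sfG)\sigma(\sfT)}{[A:C]}\sum_{a\in A/C}\mu_\circ(a)f^*(a),
\qquad
f^*(a)=\frac1{\abs{\sfG(k)}}\sum_{\gamma\in a\sfG(k)}L(\gamma,a)f(\gamma).
\end{equation}

Fix $a$. We first localize at $a$, as in the proof of
\cite[Theorem 4.2]{dl}. Each $\gamma\in a\sfG(k)$ acts on $\sfG$ through
$\sfG_\ad(k)$, and unipotent elements lift uniquely from $\sfG_\ad(k)$ to
$\sfG(k)$. So $\gamma=su=us$ for a unique $u\in\sfG(k)_\unip$ and a unique
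$s$ with semisimple image in $\sfG_\ad(k)$. The automorphism
$y\mapsto sya^{-1}$ of $X$ has order prime to $p$, since a prime-to-$p$ power
of it is translation by a central element of $\sfG(k)$.

If $y$ is fixed by this automorphism, then $y^{-1}\Fr(y)$ is a unipotent
element fixed by $\Ad(a)$, so it lies in $\sfG_a$ by (F1). By Lang's theorem
for $\sfG_a$, the fixed locus is thus the disjoint union of the varieties
$gX_a$, for $g\in\sfG(k)/\sfG_a(k)$ with $gag^{-1}=s$. Here
$X_a=X\cap\sfG_a$ is the Deligne--Lusztig variety of $(\sfG_a,\sfT)$. For
such $g$ we have $g^{-1}ug\in\sfG_a(k)$, again by (F1). So (E3) gives
$L(\gamma,a)=\sum_gL(g^{-1}ug,X_a)$. Since $f$ is a class function,
$$f^*(a)=\frac1{\abs{\sfG_a(k)}}\sum_{u\in\sfG_a(k)_\unip}L(u,X_a)f(au).$$

If $au$ fixes $z$, then $\Ad(au)$ commutes with $\theta_z$. So does its power
$\Ad(u)$, and hence $\theta_z(u)=u$. Thus $au$ fixes $z$ exactly when $az=z$
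and $\theta_z(u)=u$, and in that case $\chi_z(au)=\chi_z(a)$. Therefore
$$f^*(a)=\sum_{z:\,az=z}\frac{\chi_z(a)^{-1}}{\abs{\sfG_a(k)}}
\sum_{u\in\sfG_a(k)_\unip,\ \theta_z(u)=u}L(u,X_a).$$
By Proposition \ref{prop.euler} for $(\sfG_a,\sfT,\theta_z)$, the inner sum
is the sum of $\sigma(\sfT)\sigma(\sfM_{\theta_{gz}}\cap\sfG_a)$ over the
$g\in\sfG_a(k)$ with $\theta_{gz}(\sfT)=\sfT$. The group $\sfG_a(k)$ permutes
the points $z$ fixed by $a$ and preserves $\chi_z(a)$. Replacing $gz$ by $z$,
we obtain
$$f^*(a)=\sum_{z:\,az=z,\ \theta_z(\sfT)=\sfT}
\sigma(\sfT)\sigma(\sfM_{\theta_z})\,\varepsilon_{\theta_z}(a)\chi_z(a)^{-1}.$$

Insert this into \eqref{equ.average}. The $A$-orbits on $\CZ$ are the double
cosets $A\gamma\Gamma^\theta$. The orbit of a point $z$ with
$\theta_z(\sfT)=\sfT$ contributes $\sigma(\sfG)\sigma(\sfM_{\theta_z})$ if the
character $\mu_\circ\varepsilon_{\theta_z}\chi_z^{-1}$ is trivial on the
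stabilizer $C(A\cap\Gamma^{\theta_z})$, and $0$ otherwise. This character is
always trivial on $C$, so the condition is \eqref{equ.condition}.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm.main}}
Let $\theta$ be any admissible involution, and put
$\chi=\eta_\theta\phi^{-1}$ on $K^\theta$. By Lemma \ref{lem.phi}(2), and
because $\eta_\theta$ is quadratic, $\chi$ is trivial on all topologically
unipotent elements of $K^\theta$. By Lemma \ref{lem.lift}(1) it therefore
descends to a character of $\Gamma^\theta$, to which Proposition
\ref{prop.multiplicity} applies.

Consider a double coset $A\gamma\Gamma^\theta$ with
$\theta_\gamma(\sfT)=\sfT$. By Lemma \ref{lem.lift}(2), $\gamma$ has a lift
$h\in K$ such that $h\cdot\theta$ stabilizes $S$. For any such lift,
$A\cap\Gamma^{\theta_\gamma}$ is the image of $S^{h\cdot\theta}(F)$ by Lemma
\ref{lem.lift}(1), and $\chi_\gamma$ pulls back to
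$\eta_{h\cdot\theta}\phi^{-1}$. Since $\mu=\mu_\circ\phi$ on $S(F)$,
condition \eqref{equ.condition} says precisely that $(S,\mu)$ is
$(h\cdot\theta,\varepsilon\eta)$-symmetric. When this holds, the
corresponding term is $+1$ by Lemma \ref{lem.sign}. Hence
\begin{equation}\label{equ.count}
\dim\Hom_{K^\theta}(\rho\otimes\phi,\eta_\theta)
=\#\left\{\begin{array}{c}
\text{classes in $A\bs\Gamma/\Gamma^\theta$ of those $h\in K$ for}\\
\text{which $(S,\mu)$ is $(h\cdot\theta,\varepsilon\eta)$-symmetric}
\end{array}\right\}.
\end{equation}
Now let $\theta$ be the involution in the theorem.

\medskip\noindent\textbf{Sufficient condition.}
Suppose that $(S,\mu)$ is $(\theta',\varepsilon\eta)$-symmetric with
$\theta'\in G(F)\cdot\theta$. Then $\theta'$ is admissible by Lemma
\ref{lem.phi}(1), and $h=1$ is counted in \eqref{equ.count} for $\theta'$. By
Theorem \ref{thm.hm}, $\pi_{(S,\mu)}$ is distinguished.

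\medskip\noindent\textbf{Necessary condition.}
Suppose that $\pi_{(S,\mu)}$ is distinguished. By Theorem \ref{thm.hm}, the
number \eqref{equ.count} is non-zero for some admissible
$\theta'\in G(F)\cdot\theta$. So $(S,\mu)$ is
$(h\cdot\theta',\varepsilon\eta)$-symmetric for some $h\in K$. \qed

\end{document}
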